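# The stochastic Ricci flow in polar coordinates: a short proof of the Dubédat–Shen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubédat and Shen constructed a weak solution of the stochastic Ricci flow on a flat torus for all $\sigma<2\sqrt\pi$. We give a short proof by separating an area measure into its total mass and its shape. The shape is a reversible diffusion on a compact probability space, where no cutoffs or moment estimates for multiplicative chaos are needed. The mass is an explicit functional of an independent Brownian motion. Itô's product rule then gives the equation. An appendix gives a short proof that the chaos measure determines the field, which the statement of the theorem presupposes.

## 1. The theorem

### Setting

Let $\Lambda$ be a flat torus with area form $\omega_0=dx$. Let $0<\sigma<2\sqrt\pi$ and $\lambda\in\mathbb R$. Let $\mathcal X$ be the space of nonzero finite positive measures on $\Lambda$, and $\mathcal P$ the compact space of probability measures, both with the weak topology. We identify $\mathcal X$ with $(0,\infty)\times\mathcal P$ by writing $A=vy$, with *mass* $v$ and *shape* $y$.

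Let $\phi$ be the mean-zero Gaussian free field with covariance $\frac{\sigma^2}{2}(-\Delta)^{-1}$. It lives in a fixed Sobolev space $(\Phi,\|\cdot\|)$ of negative index. For $\psi\in\Phi$, let $\psi_\varepsilon$ be its convolution with a standard mollifier, and put
$$M^\varepsilon_\psi=e^{2\psi_\varepsilon-2\mathbb E\phi_\varepsilon(0)^2}dx .$$
Let $M_\psi\in\mathcal X$ be the weak limit along a fixed, sufficiently fast sequence $\varepsilon\to0$, when it exists. Put $\bar M_\psi=M_\psi/M_\psi(1)$. Directly from the definition,
$$M_{\psi+h}=e^{2h}M_\psi\qquad\text{for all smooth }h. \tag{1}$$

The theorem involves the inverse $\mathbf M^{-1}$ of $\psi\mapsto M_\psi$. Its existence is due to Berestycki, Sheffield and Sun [BSS]. We reprove it in the appendix, in the following form: *there is a Borel map $\Psi:\mathcal P\to\Phi$ with $\Psi(\bar M_\phi)=\phi$ a.s.* The Borel set $\mathcal P_0=\{y:\bar M_{\Psi(y)}=y\}$ then contains $\bar M_\phi$ a.s., and
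$$\mathbf M^{-1}(vy)=\Psi(y)+\tfrac12\log\big(v/M_{\Psi(y)}(1)\big),\qquad y\in\mathcal P_0 .$$

The Liouville measure $\mathbf m$ is the image of $e^{-\lambda M_{\phi+c}(1)/\sigma^2}\,dc\,\mathbb P(d\phi)$ under $(c,\phi)\mapsto M_{\phi+c}$. For a cylinder function $F(A)=q(A(f_0),\dots,A(f_k))$ with smooth $f_i$, put $\nabla F(A)=\sum_i\partial_iq\cdot f_i$. Let $\hat{\mathcal C}$ consist of those $F$ with $f_0=1$ and $q\in C_c^2((0,\infty)\times\mathbb R^k)$. As in [DS], "quasi-every" means outside a set of zero capacity for the closure in $L^2(\mathbf m)$ of
$$\hat{\mathcal E}(F,G)=2\sigma^2\int A(\nabla F\,\nabla G)\,\mathbf m(dA),\qquad F,G\in\hat{\mathcal C}.$$
Closability is checked in §4.

**Theorem** (Dubédat–Shen). *There is a strong Markov process $(A_t,P_z)_{z\in\mathcal X}$ on $\mathcal X$, continuous up to its lifetime $\zeta$, such that the following hold for quasi-every $z$.*

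*(i) For every $t>0$, $P_z$-a.s. on $\{t<\zeta\}$, the field $\phi_t=\mathbf M^{-1}A_t$ is defined and $A_t=M_{\phi_t}$.*

*(ii) For every smooth $f$ there is a standard Brownian motion $\beta^f$ such that*
$$dA_t(f)=2\big(\omega_0(f\Delta\phi_t)-\lambda A_t(f)\big)\,dt+2\sigma\,A_t(f^2)^{1/2}\,d\beta^f_t,\qquad A_0=z. \tag{2}$$

*If $\zeta<\infty$, then $A_t\to0$ as $t\uparrow\zeta$. With $A_t=0$ and $\Delta\phi_t=0$ for $t\ge\zeta$, equation (2) holds for all $t\ge0$.*

Here $\omega_0(f\Delta\phi_t)$ means $\phi_t(\Delta f)$.

### Previous work

The proof in [DS] works on the noncompact space $\mathcal X$ with the infinite measure $\mathbf m$. It needs:

- positive and negative moments of the chaos, to justify integration by parts;
- locality and strong locality of the form, to exclude jumps and killing;
- the Fukushima decomposition and Revuz measures, to identify the drift and the noise;
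- a truncation, because $A\mapsto A(f)$ is not a test function.

Piazza [Pi] follows the same scheme for flows in even dimensions. I know of no other proof. The inversion theorem is proved in [BSS] using the Markov property of the field, and more generally by Vihko [V] using $\star$-scale invariant fields.

### What is new

We construct the solution by the formula
$$A_{T_u}=R_uY_u,\qquad T_u=\int_0^uR_s\,ds .$$
Here $Y$ is a diffusion on $\mathcal P$ that does not depend on $\lambda$, and $R$ is the explicit independent process (7). None of the four ingredients above is needed. From [DS] we keep the idea of combining (1) with Gaussian integration by parts, and the use of Fukushima's general existence theorem. No lemma of [DS] is used.

The formula also shows that one exceptional set serves for all $f$, $t$, $\lambda$ and all initial masses, and that the drift is integrable up to extinction. A comment in [DS] asserts in addition that the law of $A_t$ is absolutely continuous with respect to $\mathbf m$. That is not part of their theorem, and we neither use nor claim it; we prove (i) directly.

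The mass–shape decomposition is borrowed from the classical relation between Dawson–Watanabe and Fleming–Viot processes [S, EM, Pe]. Formula (7) is a form of Lamperti's representation [L].

## 2. Standard inputs

Besides Itô calculus and general facts on Gaussian measures, we use two textbook results.

**(G) Existence of subcritical chaos** [K; B; BP, Ch. 3]. Almost surely $M_\phi$ exists and has full support. Moreover $M^\varepsilon_\phi(D)\to M_\phi(D)$ in $L^1$ as $\varepsilon\to0$, when $D$ is a disc or $\Lambda$.

**(F) Fukushima's theorem** [FOT, Theorems 7.2.1, 4.2.3, 4.2.1, 4.1.1 and Lemma 2.1.4]. Consider a regular Dirichlet form with generator $L$ on $L^2(\Pi)$, where $\Pi$ is a fully supported probability measure on a compact metric space. It has an associated Hunt process $(Y_u,Q_y)$, which is in particular strong Markov and càdlàg. For $\alpha>0$ and Borel $g\in L^2(\Pi)$, the function
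$$Ug(y)=\mathbb E_y\int_0^\infty e^{-\alpha u}g(Y_u)\,du$$
is finite quasi-everywhere (q.e.). If $(\alpha-L)^{-1}g$ has a continuous version, then $Ug$ equals that version q.e. Every set of zero capacity lies in a Borel set of zero capacity that the process never hits when started outside it.

## 3. The shape process

Let $\Pi$ be the law of $\bar M_\phi$. For $y\in\mathcal P$ and smooth $f,g$, put
$$\operatorname{Cov}_y(f,g)=y(fg)-y(f)y(g),\qquad b_f(y)=2\Psi(y)(\Delta f).$$
Then $|b_f|\le C_f\|\Psi\|$, and $\|\Psi\|\in L^2(\Pi)$ because $\Psi$ is Gaussian under $\Pi$.

Let $\mathcal C$ be the algebra of all cylinder functions $F(y)=q(y(f_1),\dots,y(f_k))$ with $q\in C^2$. Define
$$\mathcal E(F,G)=2\sigma^2\!\int\operatorname{Cov}_y(\nabla F,\nabla G)\,\Pi(dy),\qquad
LF=\sum_i\partial_iq\;b_{f_i}+2\sigma^2\sum_{i,j}\partial_{ij}q\,\operatorname{Cov}_y(f_i,f_j).$$

**Lemma 1.** *The measure $\Pi$ has full support. The form $(\mathcal E,\mathcal C)$ is closable, and its closure is a regular Dirichlet form whose generator extends $L$.*

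*Proof.* For smooth $h$, the homeomorphism $y\mapsto e^{2h}y/y(e^{2h})$ preserves $\Pi$-null sets, by (1) and the Cameron–Martin theorem. So it preserves $\operatorname{supp}\Pi$. Take a fully supported $y\in\operatorname{supp}\Pi$. Then $\operatorname{supp}\Pi$ contains the convex set $\{gy: g>0\text{ smooth},\ y(g)=1\}$. The closure of this set contains every Dirac mass, so it is $\mathcal P$.

Let $G$ be a $C^1$ cylinder function. By (1),
$$\tfrac{d}{dt}G(\bar M_{\phi+th})=2\operatorname{Cov}_y(\nabla G,h)\quad\text{at }y=\bar M_{\phi+th},$$
and this derivative is bounded. For $h$ of mean zero, one-dimensional Gaussian integration by parts along $h$ reads $\mathbb E[\phi(-\Delta h)\,G]=\frac{\sigma^2}2\mathbb E[\partial_hG]$. Hence
$$\int G\,b_h\,d\Pi=-2\sigma^2\int\operatorname{Cov}_y(\nabla G,h)\,d\Pi. \tag{3}$$
Adding a constant to $h$ changes neither side. Apply (3) to $G\,\partial_iq$ with $h=f_i$ and sum over $i$:
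$$\mathcal E(F,G)=-\int G\,LF\,d\Pi,\qquad F,G\in\mathcal C. \tag{4}$$
Since $LF\in L^2(\Pi)$, the form is closable and its generator is the Friedrichs extension of $L$.

For smooth $\eta$ with $|\eta'|\le1$, the chain rule gives $\mathcal E(\eta\circ F,\eta\circ F)\le\mathcal E(F,F)$. So the closure is Markovian [FOT, Theorem 3.1.1]. It is regular because $\mathcal C$ is dense in $C(\mathcal P)$, by Stone–Weierstrass. ∎

**Lemma 2.** *There are a continuous strong Markov process $(Y_u,Q_y)$ on $\mathcal P$ with infinite lifetime, and a set $N$ of zero $\mathcal E$-capacity, such that under $Q_y$ for $y\notin N$:*

*(a) almost surely, $Y_u\in\mathcal P_0$ for a.e. $u$, and $\int_0^\infty e^{-\sigma^2u}\|\Psi(Y_u)\|\,du<\infty$;*

*(b) for every smooth $f$ there is a continuous martingale $H^f$ with*
$$dY_u(f)=b_f(Y_u)\,du+dH^f_u,\qquad d\langle H^f\rangle_u=4\sigma^2\operatorname{Cov}_{Y_u}(f,f)\,du. \tag{5}$$

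*Proof.* Apply (F) with $\alpha=\sigma^2$. Let $F(y)=y(f)^k$, where $0\le k\le4$ and $f$ ranges over a countable dense subset of $C^\infty(\Lambda)$. Each of the countably many statements
$$U\|\Psi\|<\infty,\qquad U1_{\mathcal P\setminus\mathcal P_0}=0,\qquad U(\alpha F-LF)=F \tag{6}$$
holds q.e. So they all hold off one Borel set $N$ of zero capacity that is never hit from outside. By dominated convergence, with bound $C(1+\|\Psi\|)$, the third statement holds off $N$ for every smooth $f$.

Fix $y\notin N$. The case $F=1$ says that the lifetime is infinite. The first two statements give (a). By the third and the Markov property,
$$e^{-\alpha u}F(Y_u)+\int_0^ue^{-\alpha s}(\alpha F-LF)(Y_s)\,ds$$
is a martingale. Integrating $e^{\alpha u}$ against it shows that $F(Y_u)-\int_0^uLF(Y_s)\,ds$ is a martingale.

Continuity follows by a classical fourth-moment argument (cf. [BE]). The process $X_u=Y_u(f)$ is bounded and càdlàg. For $s<t$, expand $(X_t-X_s)^4$ in powers of $X_t$ and use the martingales just found:
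$$\mathbb E_y(X_t-X_s)^4=\mathbb E_y\int_s^t\Big[4(X_r-X_s)^3b_f(Y_r)+24\sigma^2(X_r-X_s)^2\operatorname{Cov}_{Y_r}(f,f)\Big]dr .$$
Sum over the intervals of a partition of $[0,n]$ and let the mesh tend to zero. The right side tends to zero by dominated convergence, since $X$ is continuous at all but countably many $r$. By Fatou's lemma, $X$ has no jumps. Using countably many $f$, we see that $Y$ is continuous.

The case $k=1$ now gives the decomposition in (5). Comparing the case $k=2$ with Itô's formula gives the bracket. Finally, redefine $Y$ to be constant when it starts in $N$. ∎

## 4. Proof of the theorem

Let $z=vy$. Run $Y$ under $Q_y$, and let $B$ be an independent standard Brownian motion. Let $(\mathcal F_u)$ be their usual joint filtration. Put
$$W_u=e^{2\sigma B_u-2\sigma^2u},\qquad I_u=\int_0^uW_s\,ds,\qquad R_u=\frac{vW_u}{1+2\lambda vI_u}. \tag{7}$$
By Itô's formula,
$$dR=2\sigma R\,dB-2\lambda R^2\,du.$$
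The clock is
$$T_u=\int_0^uR_s\,ds=\frac{1}{2\lambda}\log(1+2\lambda vI_u),$$
read as $vI_u$ when $\lambda=0$. If $\lambda<0$, these formulas are used until $1+2\lambda vI_u$ vanishes; should that happen, $T_u$ has by then increased to $\infty$.

Let $\zeta=\sup T$, and let $\tau$ be the inverse of $T$ on $[0,\zeta)$. Define
$$Z_u=R_uY_u,\qquad A_t=Z_{\tau_t}\quad(t<\zeta).$$
For $t\ge\zeta$, set $\tau_t=\infty$ and $A_t=0$, the cemetery state.

If $\zeta<\infty$, then $1+2\lambda vI_u=e^{2\lambda T_u}$ stays bounded away from zero. Since $B_u/u\to0$,
$$R_u=O(e^{-\sigma^2u})\quad\text{as }u\to\infty,\quad\text{a.s. on }\{\zeta<\infty\}. \tag{8}$$
So $A$ is continuous on $[0,\infty)$.

### Step 1: the equation

Let $y\notin N$. By independence, $\langle H^f,B\rangle=0$. The product rule and (5) give
$$dZ(f)=\big(b_f(Y)-2\lambda Z(f)\big)R\,du+dJ,\qquad dJ=R\,dH^f+2\sigma Z(f)\,dB,$$
$$d\langle J\rangle=4\sigma^2R^2\big(\operatorname{Cov}_Y(f,f)+Y(f)^2\big)\,du=4\sigma^2Z(f^2)\,R\,du .$$
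Now substitute $dt=R\,du$. By Lemma 2(a), $\phi_t$ is defined for a.e. $t<\zeta$, and $b_f(Y_{\tau_t})=2\phi_t(\Delta f)$. Hence
$$A_t(f)=z(f)+2\int_0^t\big(\phi_s(\Delta f)-\lambda A_s(f)\big)ds+J_{\tau_t},\qquad \langle J\rangle_{\tau_t}=4\sigma^2\int_0^tA_s(f^2)\,ds .$$
This remains true for $t\ge\zeta$, because by (8) and Lemma 2(a) all terms converge as $u\to\infty$.

If we stop $J$ when $R$ first exceeds $n$, its bracket at time $\tau_t$ is at most $4\sigma^2\|f\|_\infty^2nt$. Optional stopping therefore shows that $J_{\tau_t}$ is a continuous $(\mathcal F_{\tau_t})$-local martingale with the displayed bracket. By the representation theorem [KS, Theorem 3.4.2], it equals $2\sigma\int_0^tA_s(f^2)^{1/2}d\beta^f_s$ for a Brownian motion $\beta^f$. As usual, an independent Brownian motion is adjoined to run $\beta^f$ where the integrand vanishes. This proves (ii) for $y\notin N$.

### Step 2: the strong Markov property

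Let $S$ be an $(\mathcal F_u)$-stopping time, and work on the event that $R_S$ is defined. Conditioning on $Y$ shows that $B'=B_{S+\cdot}-B_S$ is a Brownian motion independent of $\mathcal F_S$ and $Y$. Conditioning on $B$ shows that $Y_{S+\cdot}$ has law $Q_{Y_S}$ given $\mathcal F_S$.

By direct substitution, $R_{S+\cdot}$ is given by (7) with $(R_S,B')$ in place of $(v,B)$. So the whole construction restarts from $Z_S$. If $\theta$ is an $(\mathcal F_{\tau_t})$-stopping time, then $S=\tau_\theta$ is an $(\mathcal F_u)$-stopping time. Thus $A$ is strong Markov.

### Step 3: the field exists at every fixed time

Let $y\notin N$ and $t>0$. By Lemma 2(a), $Q_y(Y_u\in\mathcal P_0)=1$ for a.e. $u$. The time $\tau_t$ is independent of $Y$. So (i) follows once we show that the law of $\tau_t$ on $\{t<\zeta\}$ is absolutely continuous.

On that event, $\tau_t$ is the solution $u$ of $I_u=c$, for a deterministic $c>0$. Write $B_u=B^\circ_u+(u\wedge1)\xi$, where $\xi=B_1$ is independent of $B^\circ$. Given $B^\circ$, the function $I_u$ is $C^1$ in $(u,\xi)$, and both partial derivatives are positive for $u>0$. So $\tau_t$ is a $C^1$ function of the Gaussian variable $\xi$, with nonvanishing derivative, on the open set where it is finite. Its law there is therefore absolutely continuous.

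### Step 4: the exceptional set

It remains to show that $(0,\infty)\times N$ has zero $\hat{\mathcal E}$-capacity. The substitution $v=e^{2c}M_\phi(1)$ gives
$$\mathbf m=\rho\otimes\Pi,\qquad\rho(dv)=e^{-\lambda v/\sigma^2}\frac{dv}{2v}.$$
For $F\in\hat{\mathcal C}$, put $F_v(y)=F(vy)$. Then $\partial_vF_v=y(\nabla F)$ and $\nabla F_v=v\nabla F$. Therefore
$$\hat{\mathcal E}(F,G)=\int\Big[2\sigma^2v\,\langle\partial_vF_v,\partial_vG_v\rangle_{L^2(\Pi)}+v^{-1}\mathcal E(F_v,G_v)\Big]\rho(dv). \tag{9}$$
By (4) and integration by parts in $v$, this equals $-\int G\,\hat LF\,d\mathbf m$, where
$$\hat LF=(2\sigma^2v\,\partial_v^2-2\lambda v\,\partial_v+v^{-1}L)F\in L^2(\mathbf m).$$
So $\hat{\mathcal E}$ is closable.

Write $\mathcal E_1(G)=\mathcal E(G,G)+\|G\|_{L^2}^2$, and similarly $\hat{\mathcal E}_1$. The capacity of an open set is the infimum of this quantity over functions in the domain that are at least $1$ a.e. on the set.

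Take $\chi\in C_c^\infty(0,\infty)$ equal to $1$ on $(1/n,n)$. For $G\in\mathcal C$ we have $\chi\otimes G\in\hat{\mathcal C}$, and (9) gives $\hat{\mathcal E}_1(\chi\otimes G)\le C_n\mathcal E_1(G)$. This bound passes to the closures. Hence, for every open $O\subset\mathcal P$,
$$\widehat{\operatorname{Cap}}\big((1/n,n)\times O\big)\le C_n\operatorname{Cap}(O).$$
Take the infimum over $O\supset N$, and then the union over $n$. The theorem is proved. ∎

**Remark** (not needed for the theorem). The process $A$ is $\mathbf m$-symmetric and is the process of [DS]. Indeed, $R$ is the minimal diffusion with generator $2\sigma^2v^2\partial_v^2-2\lambda v^2\partial_v$. Its Dirichlet form is $2\sigma^2\int v(\chi')^2d\rho$ on $L^2(v^{-1}\rho)$, with core $C_c^\infty(0,\infty)$. So the independent pair $(R,Y)$ has form (9) on $L^2(v^{-1}\mathbf m)$, and the functions $\chi\otimes G$ span a core [BH, Ch. V]. By polynomial approximation in $C^1$, this span has the same closure as $\hat{\mathcal C}$. The time change by $T$ multiplies the reference measure by $v$ and preserves the form and the core $\hat{\mathcal C}$ [FOT, §6.2].

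## Appendix. The shape determines the field

As in [BSS], we recover the field from the logarithms of the masses of small discs. The new point is that the gradient of such a logarithm is a measure of mass nearly one on the disc. One Gaussian identity then gives all the covariances.

Put $X=2\phi$, $M=M_\phi$, $\bar M=\bar M_\phi$ and $\gamma^2=\sigma^2/\pi<4$. The covariance kernel $K$ of $X$ is continuous away from $0$, and $K(x)=-\gamma^2\log|x|+O(1)$. The kernel of $X_\varepsilon$ satisfies $K_\varepsilon(x)=-\gamma^2\log(|x|+\varepsilon)+O(1)$, and $K_\varepsilon\to K$ locally uniformly away from $0$.

We use two general Gaussian facts.

- **Kahane's inequality** [K; BP, Ch. 3]. For a continuous centred Gaussian field $V$ on a compact set and a bounded convex $g$ on $[0,\infty)$, the quantity $\mathbb E\,g(\int e^{V-\mathbb EV^2/2}dx)$ is nondecreasing in the covariance kernel, for the pointwise order.

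- **The covariance identity** [AT, §2.1]. Let $V,V'$ be independent centred Gaussian vectors with covariance $\Sigma$. For smooth $F,G$ with bounded gradients,
$$\operatorname{Cov}(F(V),G(V))=\int_0^1\mathbb E\big\langle\nabla F(V),\,\Sigma\,\nabla G(sV+\sqrt{1-s^2}\,V')\big\rangle\,ds .$$

**Proposition.** *Let $D(x,r)$ be the disc of radius $r$ about $x$. For smooth $f$ with $\int f\,dx=0$,*
$$\int f(x)\log\big(r^4+\bar M(D(x,r))\big)\,dx\longrightarrow X(f)\quad\text{in probability as }r\to0 .$$

Applied to the nonconstant Fourier modes, this shows that $\phi$ is a.s. a Borel function $\Psi$ of $\bar M$.

*Proof.* Put
$$\ell_r(x)=\log\big(r^4+M(D(x,r))\big),\qquad w_r(x)=\frac{r^4}{r^4+M(D(x,r))},\qquad\delta_r=\mathbb E\,w_r(x).$$
By stationarity, $\delta_r$ and $\mathbb E\ell_r(x)$ do not depend on $x$.

*First, $\delta_r\to0$.* Fix a small $r_0$ and let $a=r/r_0<1$. For $x,x'\in D(0,r_0)$,
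$$K_{a\varepsilon}(ax-ax')\le K_\varepsilon(x-x')+\gamma^2\log(1/a)+C .$$
Let $\xi$ be an independent centred Gaussian variable of variance $\gamma^2\log(1/a)+C$. Kahane's inequality gives, after letting $\varepsilon\to0$,
$$\delta_r\le\mathbb E\,\frac{r^4}{r^4+a^2e^{\xi-\mathbb E\xi^2/2}M(D(0,r_0))}.$$
Here $a^2e^{\xi-\mathbb E\xi^2/2}=r^{2+\gamma^2/2+o(1)}$ in probability. Since $2+\gamma^2/2<4$ and $M(D(0,r_0))>0$ a.s., the right side tends to zero.

*Next, the covariances.* As a function of $X_\varepsilon$, the variable $\log(r^4+M^\varepsilon(D))$ has as its gradient the measure $1_DM^\varepsilon/(r^4+M^\varepsilon(D))$. This measure has mass at most $1$, and its expected mass tends to $1-\delta_r$ as $\varepsilon\to0$.

Apply the covariance identity, through Riemann sums, to two discs $D,D'$ of radius $r$. It expresses the covariance as the integral of $K_\varepsilon$ against a positive measure on $D\times D'$ of mass between $1-2\delta_r-o(1)$ and $1$. We may let $\varepsilon\to0$ by (G), since $|\log(r^4+p)-\log(r^4+p')|^2\le r^{-4}|p-p'|$. For $|x-x'|\ge4r$, this gives
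$$\big|\operatorname{Cov}(\ell_r(x),\ell_r(x'))-K(x-x')\big|\le\sup_{|e|\le2r}|K(x-x'+e)-K(x-x')|+2\delta_r|K(x-x')|. \tag{10}$$
The same argument with the linear functional $X(f)$ gives
$$\operatorname{Cov}(\ell_r(x),X(f))\to K*f(x)\quad\text{uniformly in }x.$$

By (10), $\operatorname{Cov}(\ell_r(x),\ell_r(x'))\to K(x-x')$ for $x\ne x'$. These covariances are dominated by the integrable function $C(1+\log^2|x-x'|)$. For $|x-x'|\ge4r$ this follows from (10). For $|x-x'|<4r$ it follows from Cauchy–Schwarz, because $4\log r\le\ell_r\le M(1)^{1/2}$ gives $\mathbb E\ell_r^2\le C\log^2r$.

Since $\int f\,dx=0$, the variable $\int f\ell_r\,dx$ is centred. Expanding the square, we obtain
$$\mathbb E\Big(\int f\ell_r\,dx-X(f)\Big)^2\longrightarrow(1-2+1)\int f\,(K*f)\,dx=0 .$$

*Finally, replace $M$ by $\bar M$.* We have
$$\log\big(r^4+\bar M(D(x,r))\big)=\ell_r(x)-\log M(1)+\log\big(1+(M(1)-1)w_r(x)\big).$$
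The constant integrates to zero against $f$. The last term is bounded in absolute value by $w_r(x)$ times a finite constant depending only on $M(1)$. Since $\int w_r\,dx\to0$ in $L^1$, its contribution tends to zero in probability. ∎
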